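\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{A local limit theorem with optimal error for coalescing random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be the number of particles found in a given set at a given time in a system of coalescing Markov chains. The countable state space, the transition probabilities, and the deterministic initial configuration and immigration are arbitrary. Write $\sigma^2$ for the variance of $N$. We prove that the point probabilities of $N$ differ from the matching normal density by at most $C/\sigma^2$ uniformly and by at most $C/\sigma$ in total, where $C$ is an absolute constant. Both orders are best possible. The same estimates hold for the number of opinions in a voter model, for image sizes under compositions of random mappings and for the number of clusters of the Arratia flow. The proof rests on a martingale Stein kernel and an identity for its square.
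\end{abstract}

\section{Introduction}

\subsection{Coalescing counts}

Coalescing random walks are particles which move independently until they meet and together afterwards. We work with a description in which space and time are merged into one ordered set.

Let $0\le r<n$ be integers. Let $\pi(1),\ldots,\pi(r)$ be independent random variables, where $\pi(s)$ has an arbitrary law on $\{s+1,\ldots,n\}$. Draw an arrow from $s$ to $\pi(s)$ for each $s\le r$, and call the vertices $r+1,\ldots,n$ \emph{sinks}. Starting from any vertex, the arrows lead to exactly one sink. Fix a set $A\subseteq\{1,\ldots,n\}$ of \emph{sources} and a set $B$ of sinks.

\begin{define}\label{def:count}
The number $N$ of sinks in $B$ which are reached from $A$ is called a \emph{network count}. An $\Nat_0$-valued random variable is called a \emph{coalescing count} if it is a limit in distribution of network counts.
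\end{define}

The class of coalescing counts is closed under convergence in distribution. It contains the particle numbers of coalescing Markov chains in discrete and continuous time; see Section \ref{sec:appl}.

\subsection{Normal approximation of coalescing counts}

If all arrows point directly to sinks and have the same law, then the number of sinks reached is the number of occupied boxes in the classical occupancy scheme. For this variable Hwang and Janson \cite{HJ} proved a local limit theorem with error $C/\sigma^2$, where $\sigma^2$ is the variance and $C$ is absolute. We ask whether such an estimate survives when the particles make arbitrarily many steps and merge along the way. To our knowledge, neither a local limit theorem nor an error bound of optimal order has been available for coalescing walks on general graphs. We obtain both, with no assumption on the network.

There are three obstacles. The particles have no geometry in general, so there is no decay of dependence to use. The number of arrows which influence $N$ can be far larger than $\sigma^2$, which makes bounds based on resampling single arrows ineffective. Finally, $N$ need not be a sum of independent indicators (Proposition \ref{prop:neg}).

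We regard each merger as the birth of a new particle, called a cluster, and write
\begin{equation}\label{eq:decomp}
N-\E N=\sum_c W^c,
\end{equation}
where $W^c$ collects the increments of the Doob martingale of $N$ caused by the moves of the cluster $c$. Deleting a cluster lowers $N$ by $0$ or $1$, and it changes the contribution of at most one other cluster. The first fact yields an exact Stein kernel $T$ for $N$, and the second yields an identity for $T^2$. From these we deduce that $\Var T=O(\sigma^3)$. The usual Stein argument would then give a total variation error of order $\sigma^{-1/2}$. We use the square of the Stein operator instead. The error becomes quadratic in $T-\E T$, and this produces the optimal order.

\subsection{Bibliographic comments and known results}

The mean number of coalescing walks is well understood in many settings. See Bramson and Griffeath \cite{BG} and van den Berg and Kesten \cite{BK} for $\Z^d$, and Hermon, Li, Yao and Zhang \cite{HLYZ} for large classes of finite graphs. Arratia \cite{Ar81} found the limiting point processes on $\Z^d$.

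On the line, Pfaffian formulae are available \cite{TZ}. Glinyanaya and Fomichov \cite{GF} proved a central limit theorem for the number of clusters of the Arratia flow started from $[0,u]$, with error $O(u^{-1/2}\log^2u)$. \'Sniady \cite{Sn} derived cumulant formulae and a central limit theorem for skip-free walks. Zubkov and Serov \cite{ZS} gave conditions for asymptotic normality of image sizes under compositions of uniform random mappings.

For the occupancy scheme, Berry--Esseen bounds are due to Englund \cite{En} and to Quine and Robinson \cite{QR}, and Mikhailov \cite{Mi} proved a central limit theorem for independent allocations. The results closest in form to ours are the theorem of Hwang and Janson \cite[Theorem 2.1]{HJ} and the total variation and local estimates of Barbour \cite{Ba09}. Both concern one round of identically distributed balls.

Several general ideas in the proof come from earlier work.
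\begin{itemize}
\item Stein identities built from martingale representations appear in \cite{PT}, and a Clark representation for the Arratia flow in \cite{Do}.
\item Control of a Stein kernel through the operator norm of a Hessian is the idea behind the second order Poincar\'e inequalities of \cite{Ch}. Its control through the fourth moment goes back to \cite{NP}.
\item Repeated solution of the Poisson Stein equation is used in \cite{Ba87}. Translated Poisson approximation by Stein's method, including its local form, is developed in \cite{Ro,BRR}.
\end{itemize}

\subsection{Additional definitions}\label{sec:defs}

\paragraph{Clusters.} Consider a network count $N$. A \emph{cluster} is a nonempty subset of $A$. At time $0$ the cluster $\{a\}$ is present at the vertex $a$, for each $a\in A$. Step $s\in\{1,\ldots,r\}$ leads from time $s-1$ to time $s$. If the vertex $s$ is vacant, nothing happens. If it carries a cluster $c$, then $c$ is the \emph{mover} and jumps to $\pi(s)$. If another cluster $b$ is present there, then $b$ and $c$ merge, that is, they are replaced by $b\cup c$.

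Let $e_s^c$ be the indicator that $c$ is the mover at step $s$. Let $I_c$ be the indicator that $c$ is present at time $r$ at a vertex of $B$. Then $N=\sum_cI_c$.

\paragraph{Martingales.} Let $\F_s$ be generated by the configurations of clusters at times $0,\ldots,s$. It is independent of $\pi(s+1),\ldots,\pi(r)$, and $e^c_s$ is $\F_{s-1}$-measurable. For $\F_r$-measurable $U$ and $Y$, put $\E_sY:=\E[Y|\F_s]$, $d_sY:=\E_sY-\E_{s-1}Y$ and
\[
Y^c:=\sum_s e^c_s\,d_sY,\qquad U\circ Y:=\sum_s(\E_{s-1}U)\,d_sY,\qquad [U,Y]:=\sum_s d_sU\,d_sY.
\]
If step $s$ has no mover, then $d_sY=0$. Hence $\sum_cY^c=Y-\E Y$ and $\sum_c\E(Y^c)^2=\Var Y$. We set
\[
\mu:=\E N,\quad\sigma^2:=\Var N,\quad W:=N-\mu,\quad Q:=[N,N],\quad T:=\sum_cI_cW^c.
\]

We write $\nabla\varphi(k):=\varphi(k)-\varphi(k-1)$ and $\Delta\varphi(k):=\varphi(k+1)-\varphi(k)$. The standard deviation is denoted by $\sd$ and the $L^2$-norm of a random variable by $\|\cdot\|_2$. For sequences we use the norms $\|\cdot\|_\infty$ and $\|\cdot\|_{\ell^1}$. The letter $C$ and the constants implied by $O(\cdot)$ are absolute, and may change from line to line.

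\section{Main results}

\subsection{The Stein kernel}

The first two results concern network counts. They describe how $T$ and $T^2$ act on functions of $N$, and how well $T$ is concentrated.

\begin{prop}\label{prop:ident}
For every $\varphi:\Z\to\mathbb R$,
\begin{equation}\label{eq:stein1}
\E[W\varphi(N)]=\E[T\nabla\varphi(N)],
\end{equation}
and, with $\delta_\varphi:=\|\nabla\varphi(N)\|_2+\|\nabla^2\varphi(N)\|_2$,
\begin{equation}\label{eq:stein2}
\Cov(W^2,\varphi(N))=\E[T^2\nabla^2\varphi(N)]+O\big(\sigma\sd(\varphi(N))+\delta_\varphi\|Q\|_2\big).
\end{equation}
\end{prop}

\begin{prop}\label{prop:var}
We have $\E T=\E Q=\sigma^2\le\mu$ and
\begin{gather}
\Var(T-Q/2)\le C\sigma^2,\label{eq:TQ}\\
\Var Q+\Var T\le C(1+\sigma^3),\qquad \E Q^2+\E W^4\le C(1+\sigma^4).\label{eq:mom}
\end{gather}
\end{prop}

\subsection{Local and total variation estimates}

\begin{thm}\label{thm:main}
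There is an absolute constant $C$ with the following property. Let $N$ be a coalescing count. Then its mean $\mu$ and variance $\sigma^2$ are finite. If $\sigma>0$, then the function $\nn(k):=(2\pi\sigma^2)^{-1/2}\exp(-(k-\mu)^2/(2\sigma^2))$ satisfies
\begin{equation}\label{eq:tv}
\sum_{k\in\Z}\big|\Prb\{N=k\}-\nn(k)\big|\le\frac C\sigma
\end{equation}
and
\begin{equation}\label{eq:llt}
\sup_{k\in\Z}\big|\Prb\{N=k\}-\nn(k)\big|\le\frac C{\sigma^2}.
\end{equation}
\end{thm}

The theorem does not evaluate $\sigma$, which depends on the model. Let $\Phi$ be the standard normal distribution function. Since $\nn$ is unimodal and bounded by $1/\sigma$, we have $\sum_{k\le\mu+x\sigma}\nn(k)=\Phi(x)+O(1/\sigma)$. Thus \eqref{eq:tv} contains a Berry--Esseen bound.

\begin{cor}\label{cor:BE}
For every coalescing count with $\sigma>0$,
\[
\sup_{x\in\mathbb R}\big|\Prb\{N\le\mu+x\sigma\}-\Phi(x)\big|\le C/\sigma.
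\]
\end{cor}

The last result of this section shows that the estimates are sharp, and that they do not reduce to the classical ones for independent summands.

\begin{prop}\label{prop:neg}
{\rm (a)} There are network counts with $\sigma\to\infty$ for which the left-hand sides of \eqref{eq:tv} and \eqref{eq:llt} are of exact order $\sigma^{-1}$ and $\sigma^{-2}$.

\noindent{\rm (b)} There is a network count which is not distributed as a sum of independent indicators.
\end{prop}

\section{Applications}\label{sec:appl}

Theorem \ref{thm:main} and Corollary \ref{cor:BE} apply in each of the following examples.

\begin{example}[Random mappings with immigration]\label{ex:maps}
Let $V$ be countable, and let $F_1,\ldots,F_t$ be random mappings of $V$ into itself. Assume that all the values $F_i(x)$ are independent; their laws are arbitrary. For deterministic sets $A_0,\ldots,A_t,B\subseteq V$, define
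\[
\xi_0:=A_0,\qquad \xi_i:=F_i(\xi_{i-1})\cup A_i.
\]
If $|\xi_t\cap B|$ is a.s.\ finite, then it is a coalescing count.

Indeed, for finite $V$ it is a network count: take the pairs $(i,x)$ as vertices, ordered by increasing $i$, with arrows from $(i-1,x)$ to $(i,F_i(x))$. For infinite $V$, restrict the system to a finite set $V'$, and send every particle which leaves $V'$ to an extra sink that is not counted. The resulting counts increase to $|\xi_t\cap B|$ as $V'\uparrow V$. The estimate of Hwang and Janson corresponds to $t=1$ with identically distributed values.
\end{example}

\begin{example}[Coalescing walks and the voter model]\label{ex:ct}
Take any non-explosive continuous-time Markov chain on a countable set $V$. Let $\xi^A_t$ be the set occupied at time $t$ by coalescing copies of the chain started from $A\subseteq V$. If $|\xi_t^A\cap B|$ is a.s.\ finite, then it is a coalescing count.

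For finite $A$, construct the system from independent paths, a merged particle following the path with the smallest label. Almost surely these paths make finitely many jumps in $[0,t]$, at distinct times. If mergers are allowed only at multiples of $t/m$, we obtain a system as in Example \ref{ex:maps}. For large $m$ the grid separates all the jumps, and the two systems agree at time $t$. Infinite $A$ is handled by an increasing limit in the graphical construction.

By duality \cite[Chapter V]{Li}, $|\xi_t^A|$ has the law of the number of distinct opinions held in a finite set $A$ at time $t$ in the corresponding voter model, all initial opinions being different. The number of distinct opinions which one voter $x$ holds during $[0,t]$ is also a coalescing count. To see this, let dual particles immigrate at $x$ at the multiples of $2^{-m}t$, and let $m\to\infty$.
\end{example}

\begin{example}[Annihilating walks]
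In Example \ref{ex:ct}, let $A$ be finite and occupy its sites independently with probability $1/2$. Let the particles annihilate in pairs, and let $\widetilde N$ be the number found in $B$ at time $t$. In the graphical construction, the survivors correspond to the coalescing clusters which contain an odd number of initial particles. Therefore, given $N=|\xi^A_t\cap B|$, the variable $\widetilde N$ is binomial with parameters $N$ and $1/2$; compare \cite{Ar81}.

Such a thinning amounts to one more layer of arrows, so $\widetilde N$ is a coalescing count. Moreover, $\Var\widetilde N\ge\E N/4=\E\widetilde N/2$. On every graph and at every time, the errors in \eqref{eq:tv} and \eqref{eq:llt} are thus at most $C(\E\widetilde N)^{-1/2}$ and $C(\E\widetilde N)^{-1}$.
\end{example}

\begin{example}[The Arratia flow]
Let $\nu_u$ be the number of distinct positions at time $1$ of coalescing Brownian motions started from all points of $[0,u]$. For finitely many starting points, the number of positions is the limit in distribution of the same quantity for rescaled coalescing simple random walks \cite{Ar79,FINR}. Letting the starting points become dense shows that $\nu_u$ is a coalescing count.

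By \cite{GF}, $\Var\nu_u\sim(3-2\sqrt2)u/\sqrt\pi$ as $u\to\infty$. We obtain a Berry--Esseen bound of order $u^{-1/2}$, without the factor $\log^2u$ of \cite[Theorem 2]{GF}. We also obtain the same rate in total variation, and a local limit theorem with error $O(1/u)$.
\end{example}

\section{Proofs of main results}

Until the last step of the proof of Theorem \ref{thm:main}, $N$ is a network count. All random variables then take finitely many values.

\subsection{Proofs of Propositions \ref{prop:ident} and \ref{prop:var}}

Put $q:=\|Q\|_2$, so that $\sigma^2\le q$. Summation by parts and the orthogonality of martingale differences give
\begin{align}
UY&=\E U\,\E Y+U\circ Y+Y\circ U+[U,Y],\label{eq:prod}\\
\E[V(U\circ Y)]&=\sum_s\E[(\E_{s-1}U)\,d_sY\,d_sV],\label{eq:E1}\\
\E\big[V[U,Y]\big]&=\E[U(V\circ Y)]+\sum_s\E[d_sU\,d_sV\,d_sY].\label{eq:E2}
\end{align}
Applying $d_s$ to \eqref{eq:prod}, we obtain
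\begin{equation}\label{eq:dbr}
d_s[U,Y]=d_s(UY)-(\E_{s-1}U)\,d_sY-(\E_{s-1}Y)\,d_sU.
\end{equation}
The vector-valued martingale $(\E_sW^c)_c$ has quadratic variation $Q$, since at most one coordinate changes at each step. Lemma \ref{lem:burk} therefore yields
\begin{equation}\label{eq:burk}
\Big\|\sum_c(W^c)^2\Big\|_2\le 9q,\qquad\|W^2\|_2\le9q.
\end{equation}

For $b\ne c$, let $J_{bc}$ be the indicator that $b$ and $c$ merge with each other at some step and that $I_{b\cup c}=1$. Define a symmetric random matrix $M$ by
\[
M_{bb}:=I_b,\qquad M_{bc}:=-J_{bc}\quad(b\ne c).
\]
A cluster which is ever present either survives to time $r$ or merges with exactly one other cluster. Hence each row of $M$ has at most one nonzero entry, and \emph{the operator norm of $M$ is at most $1$}. For a function $\varphi$, put
\[
L_b:=I_b\nabla\varphi(N),\qquad K_{bc}:=M_{bc}\nabla\varphi(N)+\one_{\{b\ne c\}}I_bI_c\nabla^2\varphi(N).
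\]
The matrix $K$ is symmetric, and $K_{bb}=L_b$.

Let $G$ be an atom of $\F_{s-1}$. We call a random variable $Y$ \emph{blind on $G$} if it agrees on $G$ with a function of $\pi(s+1),\ldots,\pi(r)$. In that case $d_sY=0$ on $G$. If $U$ and $Y$ are both blind on $G$, then so is $UY$, and \eqref{eq:dbr} gives $d_s[U,Y]=0$ on $G$.

\begin{lemma}\label{lem:blind}
Suppose that $e^c_s=1$ on $G$. Then $N-I_c$ and $\varphi(N)-L_c$ are blind on $G$. So is $L_b-K_{bc}$, for every cluster $b$ which on $G$ is present at some time in $\{0,\ldots,s-1\}$. In particular,
\begin{equation}\label{eq:chain}
d_sN=d_sI_c\quad\text{and}\quad d_s\varphi(N)=d_sL_c\quad\text{on }\{e^c_s=1\},
\end{equation}
and $|d_sN|\le1$ everywhere.
\end{lemma}

\begin{proof}
Work on $G$. The clusters other than $c$ which are present at time $s-1$ occupy vertices larger than $s$. The sinks to which they are led are therefore determined by $\pi(s+1),\ldots,\pi(r)$. The number of distinct such sinks in $B$ is $N-I_c$. Thus $N-I_c$ is blind, and so is $\varphi(N-I_c)=\varphi(N)-L_c$.

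If $b=c$, then $L_b-K_{bc}=0$. If $b$ has disappeared by time $s-1$, then $I_b=J_{bc}=0$, and again $L_b-K_{bc}=0$.

Now let $b\ne c$ be present at time $s-1$. Then $I_b+J_{bc}$ is the indicator that the sink of $b$ lies in $B$ and is reached by no cluster present at time $s-1$ other than $b$ and possibly $c$. This indicator is blind. Since $J_{bc}I_c=0$, the variable
\[
(I_b+J_{bc})\nabla\varphi(N-I_c)=L_b-I_bI_c\nabla^2\varphi(N)+J_{bc}\nabla\varphi(N)=L_b-K_{bc}
\]
is blind too.
\end{proof}

The remaining computations are expressed through the bilinear form
\[
H_\varphi(U,Y):=\sum_b\E[L_b\,(U^b\circ Y)].
\]
It does not change when constants are added to $U$ or $Y$. When $\varphi(k)=k$ we write $H$ for $H_\varphi$; in this case $L_b=I_b$ and $K=M$.

\begin{lemma}\label{lem:sym}
For all $U$, $Y$ and $\varphi$,
\begin{align}
|H(U,Y)+H(Y,U)|&\le2\sd(U)\sd(Y),\label{eq:anti}\\
2H_\varphi(N,N)&=\E[T^2\nabla^2\varphi(N)]+O(q\delta_\varphi).\label{eq:diag}
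\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:E1},
\[
H_\varphi(U,Y)=\sum_{b,c,s}\E[(\E_{s-1}U^b)\,e^c_s\,d_sY\,d_sL_b].
\]
If $\E_{s-1}U^b\ne0$, then $b$ was the mover at an earlier step. By Lemma \ref{lem:blind} we may thus replace $d_sL_b$ by $d_sK_{bc}$. Another use of \eqref{eq:E1} gives
\[
H_\varphi(U,Y)=\sum_{b,c}\E[K_{bc}\,(U^b\circ Y^c)].
\]
Note that $[U^b,Y^c]=0$ for $b\ne c$. The symmetry of $K$ and \eqref{eq:prod} now yield
\begin{equation}\label{eq:symm}
H_\varphi(U,Y)+H_\varphi(Y,U)=\E\sum_{b,c}K_{bc}U^bY^c-\E\sum_bL_b[U^b,Y^b].
\end{equation}
For $\varphi(k)=k$, each term on the right is at most $\sd(U)\sd(Y)$ in absolute value, by the bound on the norm of $M$ and the Cauchy--Schwarz inequality. This proves \eqref{eq:anti}.

For $U=Y=N$ we have
\[
\sum_{b,c}K_{bc}W^bW^c=\nabla\varphi(N)\sum_{b,c}M_{bc}W^bW^c+\nabla^2\varphi(N)\Big(T^2-\sum_bI_b(W^b)^2\Big)
\]
and $|\sum_bL_b[W^b,W^b]|\le|\nabla\varphi(N)|\,Q$. Hence \eqref{eq:diag} follows from \eqref{eq:symm} and \eqref{eq:burk}.
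\end{proof}

\begin{lemma}\label{lem:bracket}
Let $Z:=\varphi(N)$. For every $Y$,
\begin{align}
\Cov(Y,Q)&=2H(Y,N)+O(\sigma\sd(Y)),\label{eq:brQ}\\
\Cov(N,[N,Z])&=H(N,Z)+H_\varphi(N,N)+O(\sigma\sd(Z)+q\delta_\varphi).\label{eq:brZ}
\end{align}
\end{lemma}

\begin{proof}
On $\{e^c_s=1\}$ we have $d_s[N-I_c,Z-L_c]=0$ by Lemma \ref{lem:blind}. In other words,
\[
d_s[N,Z]=d_s[I_c,Z]+d_s[L_c,N]-d_s[I_c,L_c].
\]
Multiply by $e^c_s\,d_sY$, take expectations and sum over $c$ and $s$:
\[
\Cov(Y,[N,Z])=\sum_c\E\big[Y^c([I_c,Z]+[L_c,N])\big]-\sum_{c,s}\E\big[e^c_s\,d_sY\,d_s[I_c,L_c]\big].
\]
By \eqref{eq:E2} and \eqref{eq:chain}, the first sum equals
\[
H(Y,Z)+H_\varphi(Y,N)+2\sum_s\E[d_sY\,d_sN\,d_sZ].
\]
For the second sum we use $I_cL_c=L_c$. By \eqref{eq:dbr} and \eqref{eq:chain},
\[
d_s[I_c,L_c]=(1-\E_{s-1}I_c)\,d_sZ-(\E_{s-1}L_c)\,d_sN\quad\text{on }\{e^c_s=1\}.
\]
Put $D:=\max_s\E_s|\nabla\varphi(N)|$. Since $|d_sN|\le1$, we conclude that
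\[
\big|\Cov(Y,[N,Z])-H(Y,Z)-H_\varphi(Y,N)\big|\le3\sd(Y)\sd(Z)+\E\Big[D\sum_s|d_sY\,d_sN|\Big].
\]
For $\varphi(k)=k$ we have $D=1$, which gives \eqref{eq:brQ}. For $Y=N$ the last term is $\E[DQ]\le2q\delta_\varphi$ by Doob's inequality, which gives \eqref{eq:brZ}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ident}]
Let $Z:=\varphi(N)$. By \eqref{eq:chain},
\[
\E[WZ]=\sum_{c,s}\E[e^c_s\,d_sN\,d_sL_c]=\sum_c\E[W^cL_c]=\E[T\nabla\varphi(N)],
\]
which is \eqref{eq:stein1}.

Next, $W^2=Q+2\,W\circ N$ by \eqref{eq:prod}. By \eqref{eq:E2} and $|d_sN|\le1$,
\[
\E[Z(W\circ N)]=\Cov(N,[N,Z])+O(\sigma\sd(Z)).
\]
Lemma \ref{lem:bracket} therefore gives
\[
\Cov(W^2,Z)=2H(Z,N)+2H(N,Z)+2H_\varphi(N,N)+O(\sigma\sd(Z)+q\delta_\varphi).
\]
Now \eqref{eq:stein2} follows from Lemma \ref{lem:sym}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Clearly $\E Q=\sigma^2$, and $\E T=\sigma^2$ is \eqref{eq:stein1} with $\varphi(k)=k$. By \eqref{eq:chain},
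\[
\sigma^2=\sum_{c,s}\E[e^c_s(d_sI_c)^2]\le\sum_c\Var I_c\le\mu.
\]

\noindent\emph{Proof of \eqref{eq:TQ}.} Let $\E Y=0$. Expand the products $W^cY$ by \eqref{eq:prod}:
\[
\E[TY]=H(N,Y)+\sum_c\E[I_c\,(Y\circ W^c)]+\sum_c\E\big[I_c[W^c,Y]\big].
\]
The last sum is $O(\sigma\sd(Y))$. By \eqref{eq:E1} and \eqref{eq:chain}, the middle sum equals
\[
\sum_s\E[(\E_{s-1}Y)(d_sN)^2]=\E[YQ]+O(\sigma\sd(Y)).
\]
By \eqref{eq:anti} and \eqref{eq:brQ}, $H(N,Y)=-\frac12\E[YQ]+O(\sigma\sd(Y))$. Altogether,
\[
\E[(T-Q/2)Y]=O(\sigma\sd(Y)).
\]
The choice $Y=T-Q/2-\sigma^2/2$ proves \eqref{eq:TQ}.

\noindent\emph{Proof of \eqref{eq:mom}.} Put
\[
x:=\Var Q,\qquad y:=\Cov(Q,W^2),\qquad\kappa:=\E W^4-3\sigma^4,\qquad\mathcal E:=(1+\sigma)q.
\]
We derive three linear relations between $x$, $y$ and $\kappa$. Throughout we use \eqref{eq:burk} and the bounds $\sigma^2\le q$ and $\sqrt x\le q$.

First, apply \eqref{eq:stein2} to $\varphi(k)=(k-\mu)^2$, for which $\nabla\varphi(N)=2W-1$ and $\nabla^2\varphi=2$. This gives $\kappa=2\Var T+O(\mathcal E)$. By \eqref{eq:TQ}, $\Var T=x/4+O(\mathcal E)$. Hence
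\begin{equation}\label{eq:r1}
\kappa=x/2+O(\mathcal E).
\end{equation}

Second, apply \eqref{eq:stein1} to $\varphi(k)=(k-\mu)^3$:
\[
\E W^4=3\E[TW^2]-3\E[TW]+\sigma^2.
\]
By \eqref{eq:TQ}, $|\E[TW]|\le\sigma\sd(T)=O(\mathcal E)$ and $\Cov(T,W^2)=y/2+O(\mathcal E)$. Hence
\begin{equation}\label{eq:r2}
\kappa=3y/2+O(\mathcal E).
\end{equation}

Third, the polynomial $P(w,z):=w^4-6w^2z+3z^2$ satisfies
\[
P(w+\theta,z+\theta^2)-P(w,z)=(4w^3-12wz)\theta-8w\theta^3-2\theta^4.
\]
Insert $w=\E_{s-1}W$, $z=\sum_{j<s}(d_jN)^2$ and $\theta=d_sN$, sum over $s$ and take expectations. The terms linear in $\theta$ vanish. Since $|\theta|\le1$, Doob's inequality gives
\[
|\E P(W,Q)|\le8\,\E\big[Q\max_s|\E_sW|\big]+2\sigma^2=O(\mathcal E).
\]
As $\E P(W,Q)=\kappa-6y+3x$, this means that
\begin{equation}\label{eq:r3}
\kappa-6y+3x=O(\mathcal E).
\end{equation}

Substituting \eqref{eq:r1} and \eqref{eq:r2} into \eqref{eq:r3}, we find $3x/2=O(\mathcal E)$. Since $q\le\sigma^2+\sqrt x$, it follows that
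\[
x\le C(1+\sigma)(\sigma^2+\sqrt x),
\]
and so $x\le C(1+\sigma^3)$. The other bounds in \eqref{eq:mom} now follow from \eqref{eq:TQ} and \eqref{eq:burk}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Both estimates are trivial for $\sigma<2$ if $C$ is large, so we assume that $\sigma\ge2$. Choose the integer $a$ such that $\lambda:=a-\mu\in[\sigma^2,\sigma^2+1)$, and put $X:=a-N$. Then $X-\lambda=-W$. We compare the law of $X$ with the Poisson law $\Pi$ of mean $\lambda$. The corresponding Stein operator is
\[
\A f(j):=\lambda f(j+1)-jf(j),
\]
and $S$ denotes its inverse, as defined before Lemma \ref{lem:poisson}.

\begin{lemma}\label{lem:second}
Let $h$ be the indicator of a set $\Gamma\subseteq\Nat_0$, and put $\psi:=\Delta S(\Delta Sh)$. Then
\[
\Prb\{X\in\Gamma\}-\Pi(\Gamma)=\E[(T-\lambda)^2\psi(X)]+O(\varepsilon),
\]
where $\varepsilon:=\lambda^{-1}$ if $\Gamma$ is a singleton and $\varepsilon:=\lambda^{-1/2}$ otherwise.
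\end{lemma}

\begin{proof}
Put $g:=Sh$ and $f:=Sg$. By Lemma \ref{lem:poisson},
\begin{equation}\label{eq:fbounds}
\|g\|_\infty\le C\varepsilon,\qquad\|f\|_\infty\le C\varepsilon\lambda^{-1/2},\qquad\|\Delta f\|_\infty\le C\varepsilon\lambda^{-1}.
\end{equation}
A direct computation shows that, for all $j\in\Z$,
\begin{equation}\label{eq:A2}
\A^2f(j)=\lambda^2\Delta^2f(j)-\lambda\big(2(j-\lambda)+1\big)\Delta f(j)+\big((j-\lambda)^2-\lambda\big)f(j).
\end{equation}
We evaluate $\E\A^2f(X)$ in two ways.

For $j\ge0$ we have $\A f(j)=g(j)-\Pi(g)$, and therefore
\[
\A^2f(j)=h(j)-\Pi(\Gamma)+\Pi(g)(j-\lambda).
\]
For $j<0$ we have $h(j)=\Delta f(j)=\Delta^2f(j)=0$ and $|j-\lambda|\ge\lambda$. By \eqref{eq:fbounds} and \eqref{eq:A2}, both sides of the last display are then $O((j-\lambda)^2/\lambda)$, and hence $O((j-\lambda)^4/\lambda^3)$. Since $\E X=\lambda$ and $\E W^4\le C\lambda^2$, we obtain
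\begin{equation}\label{eq:way1}
\E\A^2f(X)=\Prb\{X\in\Gamma\}-\Pi(\Gamma)+O(1/\lambda).
\end{equation}

On the other hand, apply \eqref{eq:stein1} to $\varphi(k)=\Delta f(a-k)$ and \eqref{eq:stein2} to $\varphi(k)=f(a-k)$. Using \eqref{eq:fbounds} and $q\le C\lambda$, we get
\begin{align*}
\E[(X-\lambda)\Delta f(X)]&=\E[T\Delta^2f(X)],\\
\E[((X-\lambda)^2-\sigma^2)f(X)]&=\E[T^2\Delta^2f(X)]+O(\varepsilon).
\end{align*}
The terms $\lambda\E\Delta f(X)$ and $(\lambda-\sigma^2)\E f(X)$ are $O(\varepsilon)$ as well. Substitution into \eqref{eq:A2} gives
\begin{equation}\label{eq:way2}
\E\A^2f(X)=\E[(T-\lambda)^2\Delta^2f(X)]+O(\varepsilon).
\end{equation}

It remains to replace $\Delta^2f$ by $\psi$. Taking differences in the equation $\A f=g-\Pi(g)$, we find that
\[
\A(\Delta f)=\Delta g+f(\cdot+1)\quad\text{on }\Nat_0.
\]
As $\Delta f$ is bounded, the right-hand side has $\Pi$-mean zero, and $\Delta f=S(\Delta g+f(\cdot+1))$ on $\Nat$. Lemma \ref{lem:poisson}(a) therefore gives $|\Delta^2f-\psi|\le C\|f\|_\infty/\lambda$ on $\Nat$.

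At $j=0$ we have $\psi(0)=0$, and the displayed equation gives $\Delta^2f(0)=\Delta f(1)=f(1)/\lambda$. For $j<0$ both functions vanish. Thus
\[
\|\Delta^2f-\psi\|_\infty\le C\varepsilon\lambda^{-3/2}.
\]
Since $\E(T-\lambda)^2\le C\lambda^{3/2}$ by Proposition \ref{prop:var}, the lemma follows from \eqref{eq:way1} and \eqref{eq:way2}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tv} for network counts]
For every $\Gamma$, two applications of Lemma \ref{lem:poisson}(a) give $\|\psi\|_\infty\le C\lambda^{-2}$. Lemma \ref{lem:second} and Proposition \ref{prop:var} then show that
\[
|\Prb\{X\in\Gamma\}-\Pi(\Gamma)|\le C\lambda^{-1/2}.
\]
Also,
\begin{equation}\label{eq:negative}
\Prb\{X<0\}\le\lambda^{-4}\E W^4\le C\lambda^{-2}.
\end{equation}
Now \eqref{eq:tv} follows from Lemma \ref{lem:stirling}.
\end{proof}

In particular, every network count with $\sigma>0$ satisfies
\begin{equation}\label{eq:conc}
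\sup_k\Prb\{N=k\}\le C/\sigma.
\end{equation}
Used conditionally, this bound localizes the estimate for $\Var T$.

\begin{lemma}\label{lem:local}
If $\sigma\ge2$, then $\E[(T-\sigma^2)^2\one_{\{N=k\}}]\le C\sigma^2$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:TQ}, it suffices to prove the estimate with $Q$ in place of $T$.

Put $\sigma_s^2:=\Var(N|\F_s)$, so that $\sigma_0=\sigma$ and $\sigma_r=0$. We claim that $|\sigma_s-\sigma_{s-1}|\le1$. This is clear if step $s$ has no mover. If $c$ is the mover, then the blind variable $N-I_c$ has the same conditional variance given $\F_{s-1}$ and given $\F_s$. The conditional standard deviations of $I_c$ are at most $1/2$, and the claim follows.

Let $\tau$ be a stopping time. Conditionally on $\F_\tau$, the variable $N$ is again a network count, whose sources are the vertices occupied at time $\tau$. The quadratic variation belonging to this count is $\sum_{s>\tau}(d_sN)^2$, which differs from $Q$ by an $\F_\tau$-measurable term. Hence \eqref{eq:mom} and \eqref{eq:conc} give
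\begin{equation}\label{eq:restart}
\Var(Q|\F_\tau)\le C(1+\sigma_\tau^3),\qquad\Prb\{N=k|\F_\tau\}\le C/\sigma_\tau.
\end{equation}

Put $\rho_j:=2^{-j}\sigma$, and let $m$ be the largest integer with $\rho_m\ge2$. Define
\[
\tau_j:=\min\{s:\sigma_s\le\rho_j\}\quad(0\le j\le m),\qquad\tau_{m+1}:=r.
\]
Then $\tau_0=0$, and $\rho_j/2\le\sigma_{\tau_j}\le\rho_j$ for $j\le m$ by the claim above. Write
\[
Q-\sigma^2=\sum_{j=0}^mD_j,\qquad D_j:=\E_{\tau_{j+1}}Q-\E_{\tau_j}Q.
\]
By \eqref{eq:restart}, $\E D_j^2\le\E\Var(Q|\F_{\tau_j})\le C\rho_j^3$. For $j<m$, conditioning on $\F_{\tau_{j+1}}$ gives
\[
\E[D_j^2\one_{\{N=k\}}]\le C\rho_{j+1}^{-1}\,\E D_j^2\le C\rho_j^2.
\]
The final bound also holds for $j=m$, because $\rho_m<4$. By Minkowski's inequality,
\[
\|(Q-\sigma^2)\one_{\{N=k\}}\|_2\le C\sum_j\rho_j\le C\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:llt} for network counts]
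Let $\Gamma=\{i\}$ with $i\ge0$. Two applications of Lemma \ref{lem:poisson}(b) give $\|\psi\|_{\ell^1}\le C\lambda^{-2}$. By Lemma \ref{lem:local},
\[
\big|\E[(T-\lambda)^2\psi(X)]\big|\le\|\psi\|_{\ell^1}\sup_j\E[(T-\lambda)^2\one_{\{X=j\}}]\le C/\lambda.
\]
Lemma \ref{lem:second} now yields $|\Prb\{X=i\}-\Pi(\{i\})|\le C/\lambda$. For $i<0$ the same bound follows from \eqref{eq:negative}. Lemma \ref{lem:stirling} completes the proof.
\end{proof}

\begin{proof}[Passage to coalescing counts]
Let network counts $N_i$ converge in distribution to $N$. The sequence is tight, and $\Var N_i\le\E N_i$. By Chebyshev's inequality the means are therefore bounded. By \eqref{eq:mom}, so are the fourth moments. Hence the means and variances of $N_i$ converge to those of $N$, which are finite. The point probabilities converge as well. Thus \eqref{eq:llt} passes to the limit directly, and \eqref{eq:tv} does so by Fatou's lemma. This proves Theorem \ref{thm:main}.
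\end{proof}

\subsection{Proof of Proposition \ref{prop:neg}}

(a) Give each of $m$ sources two sinks of its own, exactly one of which lies in $B$. Let the source choose that sink with probability $1/3$. Then $N$ is binomial with parameters $m$ and $1/3$. With $z:=(k-\mu)/\sigma$, the local Edgeworth expansion \cite[Chapter VII, Theorem 13]{Pe} reads
\[
\Prb\{N=k\}-\nn(k)=\nn(k)\,\frac{z^3-3z}{18\sigma}+o(\sigma^{-2}),
\]
uniformly in $k$ as $m\to\infty$. The range $1/2\le z\le1$ gives both lower bounds.

(b) Take the nine edges of the complete bipartite graph $K_{3,3}$ as sources. Take its six vertices as sinks, all in $B$. Each edge chooses one of its endpoints uniformly. A given set of $j$ sinks is missed with probability $8^{-j}$ if it lies within one side of the graph, and with probability $0$ otherwise. Hence
\[
\E z^{6-N}=2\Big(1+\frac{z-1}8\Big)^3-1.
\]
This polynomial has two non-real zeros, and so does $\E z^N$. The generating function of a sum of independent indicators has only real zeros. \qed

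\section{Auxiliary results}

The facts collected here are classical. The first is the case $p=4$ of Burkholder's square function inequality for martingales in a Hilbert space \cite{Bu}.

\begin{lemma}\label{lem:burk}
If $(\zeta_s)_{0\le s\le r}$ is a martingale in a Euclidean space with $\zeta_0=0$, then
\[
\big\||\zeta_r|^2\big\|_2\le9\,\Big\|\sum_s|\zeta_s-\zeta_{s-1}|^2\Big\|_2.
\]
\end{lemma}

Let $\Pi$ be the Poisson law with mean $\lambda\ge1$, and write $\Pi_j:=\Pi(\{j\})$. For a bounded function $u$ on $\Nat_0$, define
\[
Su(j):=\frac1{j\Pi_j}\sum_{i=0}^{j-1}\Pi_i\big(u(i)-\Pi(u)\big),\qquad j\ge1.
\]
We extend $Su$ to $\Z$ by $Su(j):=Su(1)$ for $j\le0$. Then $\A Su=u-\Pi(u)$ on $\Nat_0$, and this equation determines $Su$ on $\Nat$.

\begin{lemma}\label{lem:poisson}
{\rm (a)} $\|Su\|_\infty\le C\lambda^{-1/2}\|u\|_\infty$ and $\|\Delta Su\|_\infty\le C\lambda^{-1}\|u\|_\infty$.

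\noindent{\rm (b)} $\|Su\|_\infty+\|\Delta Su\|_{\ell^1}\le C\lambda^{-1}\|u\|_{\ell^1}$.
\end{lemma}

\begin{proof}
For indicators, (a) is \cite[Lemma 1.1.1]{BHJ}. The general case follows by writing the positive and negative parts of $u$ as integrals of indicators.

By linearity it suffices to prove (b) for $u=\one_{\{k\}}$. In this case
\[
Su(j)=-\Pi_k\,\frac{\Pi([0,j))}{j\Pi_j}\quad(1\le j\le k),\qquad Su(j)=\Pi_k\,\frac{\Pi([j,\infty))}{j\Pi_j}\quad(j>k).
\]
The function is negative and decreasing on the first range, and positive and decreasing on the second. For $k\ge1$, its supremum norm and total variation are therefore at most $2\Delta Su(k)$, which is at most $C/\lambda$ by (a). For $k=0$ they are at most $Su(1)\le1/\lambda$.
\end{proof}

\begin{lemma}\label{lem:stirling}
Let $1\le\sigma^2\le\lambda\le\sigma^2+1$, and let $p$ be the normal density with mean $\lambda$ and variance $\sigma^2$. Then
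\[
\sum_{j\in\Z}|\Pi_j-p(j)|\le C\lambda^{-1/2}\qquad\text{and}\qquad\sup_{j\in\Z}|\Pi_j-p(j)|\le C\lambda^{-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large. Put $z:=(j-\lambda)/\sqrt\lambda$. For $|z|\le\lambda^{1/6}$, Stirling's formula gives
\[
\Pi_j=p(j)\big(1+O((1+|z|^3)\lambda^{-1/2})\big).
\]
By standard exponential tail bounds, the remaining values of $j$ contribute $O(1/\lambda)$ to each of $\sum_j\Pi_j$ and $\sum_jp(j)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar79} R. Arratia (1979). \emph{Coalescing Brownian motions on the line}. Ph.D. thesis, University of Wisconsin, Madison.
\bibitem{Ar81} R. Arratia (1981). Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$. \emph{Ann. Probab.} 9, 909--936.
\bibitem{Ba87} A. D. Barbour (1987). Asymptotic expansions in the Poisson limit theorem. \emph{Ann. Probab.} 15, 748--766.
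\bibitem{Ba09} A. D. Barbour (2009). Univariate approximations in the infinite occupancy scheme. arXiv:0902.0879.
\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson (1992). \emph{Poisson Approximation}. Oxford University Press.
\bibitem{BRR} A. D. Barbour, A. R\"ollin and N. Ross (2019). Error bounds in local limit theorems using Stein's method. \emph{Bernoulli} 25, 1076--1104.
\bibitem{BK} J. van den Berg and H. Kesten (2000). Asymptotic density in a coalescing random walk model. \emph{Ann. Probab.} 28, 303--352.
\bibitem{BG} M. Bramson and D. Griffeath (1980). Asymptotics for interacting particle systems on $\Z^d$. \emph{Z. Wahrsch. Verw. Gebiete} 53, 183--196.
\bibitem{Bu} D. L. Burkholder (1988). Sharp inequalities for martingales and stochastic integrals. \emph{Ast\'erisque} 157--158, 75--94.
\bibitem{Ch} S. Chatterjee (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 1--40.
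\bibitem{Do} A. A. Dorogovtsev (2006). One version of the Clark representation theorem for Arratia flow. arXiv:math/0611748.
\bibitem{En} G. Englund (1981). A remainder term estimate for the normal approximation in classical occupancy. \emph{Ann. Probab.} 9, 684--692.
\bibitem{FINR} L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar (2004). The Brownian web: characterization and convergence. \emph{Ann. Probab.} 32, 2857--2883.
\bibitem{GF} E. V. Glinyanaya and V. V. Fomichov (2017). The central limit theorem for the number of clusters of the Arratia flow. arXiv:1712.05098.
\bibitem{HLYZ} J. Hermon, S. Li, D. Yao and L. Zhang (2022). Mean field behavior during the Big Bang regime for coalescing random walks. \emph{Ann. Probab.} 50, 1813--1884.
\bibitem{HJ} H.-K. Hwang and S. Janson (2008). Local limit theorems for finite and infinite urn models. \emph{Ann. Probab.} 36, 992--1022.
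\bibitem{Li} T. M. Liggett (1985). \emph{Interacting Particle Systems}. Springer.
\bibitem{Mi} V. G. Mikhailov (1981). The central limit theorem for a scheme of independent allocation of particles by cells. \emph{Trudy Mat. Inst. Steklov.} 157, 138--152.
\bibitem{NP} D. Nualart and G. Peccati (2005). Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33, 177--193.
\bibitem{Pe} V. V. Petrov (1975). \emph{Sums of Independent Random Variables}. Springer.
\bibitem{PT} N. Privault and G. L. Torrisi (2013). Probability approximation by Clark--Ocone covariance representation. \emph{Electron. J. Probab.} 18, no. 91.
\bibitem{QR} M. P. Quine and J. Robinson (1982). A Berry--Esseen bound for an occupancy problem. \emph{Ann. Probab.} 10, 663--671.
\bibitem{Ro} A. R\"ollin (2005). Approximation of sums of conditionally independent variables by the translated Poisson distribution. \emph{Bernoulli} 11, 1115--1128.
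\bibitem{Sn} P. \'Sniady (2026). Pfaffian structure of basin walls for coalescing particles. arXiv:2602.22885.
\bibitem{TZ} R. Tribe and O. Zaboronski (2011). Pfaffian formulae for one dimensional coalescing and annihilating systems. \emph{Electron. J. Probab.} 16, 2080--2103.
\bibitem{ZS} A. M. Zubkov and A. A. Serov (2018). Limit theorem for the size of an image of subset under compositions of random mappings. \emph{Discrete Math. Appl.} 28, 131--138.
\end{thebibliography}

\end{document}
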